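\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Bbf}{\mathbf{B}}
\newcommand{\Tbf}{\mathbf{T}}
\newcommand{\Ubf}{\mathbf{U}}
\newcommand{\Wbf}{\mathbf{W}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HHt}{\mathbb{H}_{\mathrm{tors}}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\DDc}{\mathrm{D}_{\mathrm{c}}}
\newcommand{\DDic}{\mathrm{D}_{\mathrm{ic}}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Xc}{\mathcal{X}}
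\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\hc}{\mathfrak{hc}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Flb}{\overline{\mathbb{F}}_{\ell}}
\newcommand{\Zlb}{\overline{\mathbb{Z}}_{\ell}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\PrL}{\mathrm{Pr}_{\Lambda}}

\title{The trace of Frobenius on free monodromic Hecke categories from one adjunction}
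\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract.} We give a short proof of Eteve's theorem that the trace and the center of Frobenius on the free monodromic Hecke category of a reductive group are the derived category of representations of the associated finite group. The proof allows modular, integral and rational coefficients, and disconnected groups. Both equivalences come from a single adjunction between integral kernels. Essential surjectivity comes from Artin vanishing and the projectivity of the regular representation.

\tableofcontents

\section{Introduction}

Let $k$ be an algebraic closure of $\mathbb{F}_p$, let $\Gbf$ be a possibly disconnected reductive group over $k$ with a Frobenius endomorphism $\Fr$, and let $\Lambda\in\{\Flb,\Zlb,\Qlb\}$ with $\ell\neq p$. Building on \cite{BY}, Eteve \cite{Ete} constructs a monoidal category $\HH$ of free monodromic sheaves on $\Ubf\backslash\Gbf/\Ubf$ and computes its trace of Frobenius. Our purpose is to prove his theorem, in the same generality, by a shorter argument.

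We know of three earlier proofs. Eteve follows Ben-Zvi and Nadler \cite{BN}. He compares a relative bar resolution with a \v{C}ech nerve, using K\"unneth formulas for the completed categories. He obtains essential surjectivity from the generation theorem of Bonnaf\'e and Rouquier \cite{BR}, and he reaches the center through a pivotal structure on $\HH$. Zhu \cite[Theorem 4.97]{Zhu} treats the monodromic category as an application of his general theory of geometric traces, together with a separate generation theorem. Gaitsgory, Rozenblyum and Varshavsky \cite[Theorem 8.1.3]{GRV} recast Eteve's argument, for $\Gbf$ connected and $\Lambda=\Qlb$, in terms of higher traces in their $2$-category $\mathrm{AGCat}$. The proof below needs no simplicial resolution, monadicity theorem, higher trace or pivotal structure, and it assumes nothing about Deligne--Lusztig varieties. Its three steps are described in the next three subsections.

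\subsection{Categorical trace and center}

\begin{thm}[Theorem \ref{thmMain}; {\cite[Theorem 6.1.1]{Ete}}]
There are equivalences
$$\Tr(\Fr_*,\HH)\simeq \DDic\Big(\frac{\Gbf}{\Ad_{\Fr}\Gbf},\Lambda\Big)\simeq \Zc_{\Fr_*}(\HH),$$
under which the trace functor and the forgetful functor of the center are given by the horocycle correspondence. For $\Gbf$ connected, the middle term is $\DD(\mathrm{Rep}_\Lambda\Gbf^{\Fr})$.
\end{thm}

We first prove this for a category $\MM$ of ordinary monodromic sheaves. The algebra $\MM\otimes\MM^{\rev}$, the bimodules $\MM$ and $\MM_{\Fr}$, and the category of sheaves on $\Gbf/\Ad_\Fr\Gbf$ all occur as morphism categories between three objects of one $2$-category of kernels. The horocycle correspondence is a $1$-morphism there, and it has an adjoint. A formal lemma (Lemma \ref{lemFormal}) then computes the trace and the center together.

The geometry behind the adjunction is the same as in \cite{BN} and \cite{Zhu}: the flag variety is proper and the diagonal of $\pt/\Ubf$ is smooth. The formal lemma is a relative of the Morita arguments of \cite{BGO} and \cite{GRV}. The gain is that the adjunction can be used as it stands.

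\subsection{Deligne--Lusztig theory}

It remains to see that the horocycle functor $\ch$ generates its target. Let $\hc$ be the functor in the other direction.

\begin{thm}[Theorem \ref{thmSummand}]
The regular representation $P$ is a direct summand of a shift of $\ch\,\hc(P)$.
\end{thm}

The description of $\ch\circ\hc$ by the Springer map goes back to \cite{MV}. Eteve \cite[Section 3.3]{Ete}, adapting \cite{BBM}, combines it with affineness to prove conservativity, and then appeals to \cite[Section 9]{BR}. We apply the same ingredients to the single object $P$. Artin vanishing gives a surjection onto $P$, and this splits because $P$ is projective. No hypothesis on $\ell$ is needed.

\subsection{The free monodromic category}

Finally, $\HH$ and its torsion part $\MM$ have the same trace and center (Lemma \ref{lemTorsionTrace}). The reason is that Frobenius forces the monodromy to have finite order, a phenomenon already noted in \cite{Ete}. From \cite{Ete} we take only the construction of $\HH$; the features we need are listed in Section \ref{secFree}.

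\subsection{Convention and notations}

\subsubsection{Categories} We work in the $\infty$-category $\PrL$ of presentable stable $\Lambda$-linear categories and continuous functors, and $\Hom$ is the mapping complex. The subcategory \emph{generated} by some objects is their closure under shifts and colimits.

\subsubsection{Sheaves} Stacks are algebraic of finite type over $k$, and we push forward only along representable maps. We write $\DDc(X)$ for the constructible complexes of $\Lambda$-modules and put $\DD(X)=\mathrm{Ind}\,\DDc(X)$. Tate twists are trivialized. Besides the six operations, we use two standard theorems.
\begin{enumerate}
\item (K\"unneth, \cite[III]{SGA5}) Over $k$, the functors $f_*$ and $\sHom$ commute with external products.
\item (Artin, \cite[XIV]{SGA4}) A constructible sheaf on an affine variety has no cohomology in degrees above the dimension of its support.
\end{enumerate}

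\subsubsection{Group} The endomorphism $\Fr$ is a purely inseparable isogeny, some power of which defines an $\mathbb{F}_q$-structure. Sheaves do not change under perfection, so we may treat $\Fr$ as an automorphism. Let $\Bbf=\Tbf\Ubf$ be an $\Fr$-stable Borel pair of $\Gbf^\circ$ and let $\Wbf=N_{\Gbf}(\Tbf)/\Tbf$. Put $r=\dim\Tbf$, $N=\dim\Ubf$ and $d=\dim\Gbf=2N+r$.

Some power of $\Fr$ acts on $\Tbf$ as $[Q_0]\colon t\mapsto t^{Q_0}$, with $Q_0$ a power of $p$. Since $\Wbf$ is finite, there are $m$ and a power $Q$ of $p$ such that $(w\Fr)^m=[Q]$ for all $w\in\Wbf$. We fix $n=Q-1$. Writing endomorphisms of $\Tbf$ additively, we get
\begin{equation}\label{eqn}
[n]\in(w^{-1}-\Fr)\circ\mathrm{End}(\Tbf)\qquad\text{for all }w\in\Wbf.
\end{equation}

\section{Monodromic sheaves of exponent $n$}

The first two subsections are variants of standard facts; compare \cite[Section 4]{Zhu}. They hold for any torus, and we use them for $\Tbf$ and $\Tbf\times\Tbf$.

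\subsection{The monodromic projector}

Let $\Tbf$ act on a stack $X$. Write $\Tbf_n$ for $\Tbf$ acting through $[n]$, and let $\rho\colon X\to X/\Tbf_n$ be the quotient map. Under $*$-pushforward along the multiplication and action maps, $\DD(\Tbf)$ is monoidal with unit $\delta$ and acts on $\DD(X)$. Put $E=[n]_*\Lambda$. Base change gives $\rho^*\rho_*K=E*K$.

\begin{defi}
The category $\DD(X)_\mon$ of \emph{monodromic} sheaves is the subcategory of $\DD(X)$ generated by $\rho^*\DDc(X/\Tbf_n)$.
\end{defi}

\begin{lem}\label{lemProjector}
There is a map $e\to\delta$ in $\DD(\Tbf)$ which, for every $X$, exhibits $e*-$ as the right adjoint of the inclusion $\DD(X)_\mon\subset\DD(X)$.
\end{lem}

\begin{proof}
By the triangle identities, $\rho^*K'$ is a retract of $E*\rho^*K'$, and $\rho_*K$ is a retract of $\rho_*(E*K)$. So $\DD(X)_\mon$ is generated by $E*\DD(X)$, and its right orthogonal $\ker\rho_*$ equals $\ker(E*-)$. For $X=\Tbf$, choose a triangle $e\to\delta\to c$ with $e$ monodromic and $E*c=0$. Then, for any $X$ and $K$, the object $e*K$ is monodromic and $c*K$ lies in the right orthogonal.
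\end{proof}

Thus $K$ is monodromic if and only if $e*K\to K$ is an isomorphism. This can be tested on the $!$-restrictions to a finite $\Tbf$-stable stratification.

\begin{lem}\label{lemGenerators}
On $\Tbf\times Y$, a constructible $\Tbf_n$-equivariant complex $K$ lies in the thick subcategory generated by $E\boxtimes K|_{1\times Y}$.
\end{lem}

\begin{proof}
On $\Gm$, let $\gamma$ generate the deck group of $[n]$. The cone of $\gamma-1\colon E\to E$ has two cohomology sheaves, both equal to $\Lambda$, and it splits because $H^2(\Gm,\Lambda)=0$. Taking external products, we see that $\Lambda_\Tbf$ lies in the thick subcategory generated by $E$. Now tensor with $K$, and use $K\otimes(E\boxtimes\Lambda)=[n]_*[n]^*K=E\boxtimes K|_{1\times Y}$.
\end{proof}

\subsection{Pushforward along a torsor}

Let $\pi\colon X\to Y$ be a $\Tbf$-torsor. The sheaves $R^j\pi_*\Lambda$ are constant, free, and zero for $j>r$. A basis of $X^*(\Tbf)$ identifies $R^r\pi_*\Lambda$ with $\Lambda$. Truncation therefore gives a map
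\begin{equation}\label{eqTop}
\pi_*\pi^!B[-r]=B\otimes\pi_*\Lambda[r]\longrightarrow B,\qquad B\in\DD(Y),
\end{equation}
which is compatible with base change.

\begin{lem}\label{lemTorsor}
For $K\in\DD(X)_\mon$, the map \eqref{eqTop} induces an isomorphism
$$\Hom(K,\pi^!B)\simeq\Hom(\pi_*K[-r],B).$$
In particular, $\pi_!K=\pi_*K[-r]$ for constructible monodromic $K$.
\end{lem}

\begin{proof}
We may take $K$ and $B$ constructible, and $K$ equivariant under $\Tbf_n$. The map is obtained by taking global sections of
$$\pi_*\sHom(K,\pi^!B)\to\sHom(\pi_*K[-r],B),$$
so the question is smooth local on $Y$. We may thus assume $X=\Tbf\times Y$ and, by Lemma \ref{lemGenerators}, $K=E\boxtimes K_1$. The K\"unneth formula reduces us to $Y=\pt$, $\Tbf=\Gm$, $K=E$ and $B=\Lambda$. The claim is then that
$$H^i(\Gm,E)\times H^{1-i}(\Gm,E^\vee)\to H^1(\Gm,\Lambda)$$
is a perfect pairing. It is the pairing between invariants and coinvariants for $\Lambda[\mathbb{Z}/n]$ and its dual, which is perfect.
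\end{proof}

\subsection{The double quotient}\label{secDouble}

Let $\Yc=\Ubf\backslash\Gbf/\Ubf$, with Bruhat strata $i_w\colon\Yc_w\to\Yc$ for $w\in\Wbf$. Each $\Yc_w$ is a gerbe over $\dot w\Tbf\simeq\Tbf$ with connected unipotent band, so $\DD(\Yc_w)=\DD(\Tbf)$. The left and right actions of $t\in\Tbf$ become translation by $w^{-1}(t)$ and by $t$. As $w$ commutes with $[n]$, the left, right and two-sided actions define the same monodromic sheaves on each stratum, and hence on $\Yc$. We put
$$\MM=\DD(\Yc)_\mon.$$
By excision and Lemma \ref{lemGenerators}, $\MM$ is generated by the objects $E_w=i_{w!}E$.

\section{Deligne--Lusztig theory}

\subsection{The horocycle correspondence}

Let $\Ad_\Fr(a)(g)=ag\Fr(a)^{-1}$, and consider
\begin{equation}\label{eqHoro}
\Lc=\frac{\Gbf}{\Ad_\Fr\Gbf}\ \xleftarrow{\ \rf\ }\ \Xc=\frac{\Gbf}{\Ad_\Fr\Ubf}\ \xrightarrow{\ \qf\ }\ \Yc,\qquad \ch=\rf_*\qf^!,\qquad \hc=\qf_*\rf^!.
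\end{equation}
By the Lang--Steinberg theorem, $\Lc$ is a finite disjoint union of stacks $\pt/\Gamma$ with $\Gamma$ finite. If $\Gbf$ is connected, then $\Lc=\pt/\Gbf^\Fr$. A point $g\in\Gbf$ gives a finite \'etale map $\iota_g\colon\pt\to\Lc$, and $P_g=\iota_{g*}\Lambda$ is the regular representation of the stabilizer of $g$. The category $\DDic(\Lc,\Lambda)=\prod\DD(\Lambda[\Gamma])$ is the subcategory of $\DD(\Lc)$ generated by the $P_g$.

\begin{lem}\label{lemHoro}
The functor $\hc$ takes values in $\MM$, and $\ch$ takes values in $\DDic(\Lc,\Lambda)$.
\end{lem}

\begin{proof}
The map $\qf$ is equivariant for $\Ad_\Fr\Tbf$, and $\rf$ is invariant. So $\hc(b)$ is $\Ad_\Fr\Tbf$-equivariant for constructible $b$. On $\Yc_w$ this action is translation through $w^{-1}-\Fr$. By \eqref{eqn}, the restriction of $\hc(b)$ to $\Yc_w$ is $\Tbf_n$-equivariant.

Let $K\in\DDc(\Yc)$ and let $\nu\colon\Gbf\to\Lc$ be the quotient map. As $\Ubf$ is acyclic, the dual of $\ch(K)$ has the form $\nu_!K'$ with $K'\in\DDc(\Gbf)$. For $b$ a finitely presented $\Lambda[\Gamma]$-module, $\Hom(\nu_!K',b)=\Hom(K',\nu^!b)$ is computed on the variety $\Gbf$, so it vanishes above a degree independent of $b$. Hence $\nu_!K'$ is perfect over $\Lambda[\Gamma]$, and so is its dual.
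\end{proof}

\subsection{The regular representation}

\begin{thm}\label{thmSummand}
For every $g\in\Gbf$, the object $P_g$ is a direct summand of $\ch\,\hc(P_g)[-d]$.
\end{thm}

\begin{proof}
By base change, $\ch\,\hc(P_g)$ is the pushforward to $\Lc$ of the dualizing complex of
$$V=\pt\times_\Lc\Xc\times_\Yc\Xc=\Gbf\times^\Ubf\Ubf,$$
where $\Ubf$ acts on itself by conjugation. The point $(a,u)$ corresponds to the pair $a^{-1}g\Fr(a)$, $ua^{-1}g\Fr(a)$ in $\Xc$, and the second entry is $\Ad_\Fr$-conjugate to $aua^{-1}g$. So the map $V\to\Lc$ factors as
$$V\xrightarrow{\ \mu\ }\Gbf\xrightarrow{\ \nu_g\ }\Lc,\qquad \mu(a,u)=aua^{-1},\qquad \nu_g(v)=vg.$$
Since $V$ is smooth of dimension $d$, we have $\ch\,\hc(P_g)[-d]=\nu_{g*}\mu_*\Lambda[d]$.

The map $\mu$ is a $\Tbf$-torsor followed by the proper Springer map $\bar\mu\colon\bar V=\Gbf\times^\Bbf\Ubf\to\Gbf$. Stratify $\bar V\times_\Gbf\bar V$ by the relative position $w$ of the two points of $\Gbf/\Bbf$. With $s=\dim(\Ubf\cap{}^w\Ubf)$, the stratum has dimension $(2N-s)+s=2N$. So the locus where the fibres of $\bar\mu$ have dimension at least $i$ has dimension at most $2N-2i$. It follows that $\dim\mathrm{supp}\,R^j\bar\mu_*\Lambda\le 2N-j$. The Leray spectral sequence then gives
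$$\dim\mathrm{supp}\,R^j\mu_*\Lambda\le d-j,\qquad R^d\mu_*\Lambda=R^{2N}\bar\mu_*\Lambda.$$
The last sheaf has finite support, and its stalk at $1$ is the nonzero free module $H^{2N}(\Gbf/\Bbf,\Lambda)$. Hence it has the skyscraper $\delta_1$ as a direct summand.

The fibres of $\nu_g$ are finite \'etale over $\Gbf$, so they are affine. By Artin's theorem, $\nu_{g*}\tau_{<d}\,\mu_*\Lambda$ lies in degrees at most $d$. Therefore the composite
$$\nu_{g*}\mu_*\Lambda[d]\to\nu_{g*}R^d\mu_*\Lambda\to\nu_{g*}\delta_1=P_g$$
is surjective on $H^0$. As $P_g$ is projective, it has a section.
\end{proof}

\begin{corol}\label{corGeneration}
The subcategory of $\DD(\Lc)$ generated by $\ch(\MM)$ is $\DDic(\Lc,\Lambda)$.
\end{corol}

\begin{proof}
Combine Lemma \ref{lemHoro} and Theorem \ref{thmSummand}.
\end{proof}

\section{Hecke categories}

\subsection{The monodromic category}

Consider the correspondence
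$$\Yc\times\Yc\xleftarrow{\ \pr\ }\Ubf\backslash\Gbf\times^\Ubf\Gbf/\Ubf\xrightarrow{\ m\ }\Yc.$$
The product $K*K'=m_*\pr^!(K\boxtimes K')$ makes $\DD(\Yc)$ monoidal; see Appendix \ref{secKernels}. The stratum $\Yc_1$ gives a monoidal embedding of $\DD(\Tbf)$, which recovers the left and right actions of $\Tbf$. By Lemma \ref{lemProjector}, $\MM$ is stable under convolution and has unit $e$. We call $m_!\pr^*(K\boxtimes K')$ the \emph{$!$-convolution}.

\begin{lem}\label{lemKunneth}
The external product is a monoidal equivalence from $\MM\otimes\MM$ to the category $\MM$ of the group $\Gbf\times\Gbf$.
\end{lem}

\begin{proof}
It is compatible with convolution. Pullback along $\Gbf\to\Yc$ is fully faithful, so the K\"unneth formula on $\Gbf\times\Gbf$ gives full faithfulness on compact generators. The objects $E_w\boxtimes E_{w'}$ generate the target.
\end{proof}

\subsection{The free monodromic category}\label{secFree}

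We recall the construction of \cite[Sections 4.1 and 4.2]{Ete}. Let $\Pi$ be the tame fundamental group of $\Tbf$ and $\Pi_\ell$ its pro-$\ell$ quotient. According to the choice of $\Lambda$, let $\RR$ be the scalar extension to $\Lambda$ of $\mathbb{F}_\ell[[\Pi_\ell]]$, of $\mathbb{Z}_\ell[[\Pi_\ell]]$, or of the completion of $\mathbb{Z}_\ell[[\Pi_\ell]][1/\ell]$ at the augmentation ideal. Let $\chi$ run over the characters $\Pi\to\Lambda^\times$ of finite order invertible in $\Lambda$. Let $L_\chi$ be the rank one $\RR$-local system on $\Tbf$ with monodromy $\gamma\mapsto\chi(\gamma)[\gamma]$.

Then $\HH$ is the sum over $\chi$ of the categories of $(\Tbf,L_\chi)$-equivariant ind-constructible $\RR$-sheaves on $\Yc$. Its product is a shift of the $!$-convolution, formed with a completed external product. We use the following features of this construction.
\begin{enumerate}
\item[(H1)] The functors $i_w^*$, $i_{w!}$, $i_w^!$, $i_{w*}$ are continuous, preserve constructibility and commute with forgetting the $\RR$-structure. The category on $\Yc_w$ is $\bigoplus_\chi\DD(\RR)$, via $M\mapsto M\otimes_\RR L_\chi$. So $\HH$ is generated by the objects $\Delta_w=\bigoplus_\chi i_{w!}L_\chi$. Suitably shifted, $\Delta_1$ is the unit.
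\item[(H2)] The group $\Pi$ acts on each object by left and right monodromy, the latter through the $\RR$-structure. On $\Yc_w$, the left monodromy of $\gamma$ is the right monodromy of $w^{-1}\gamma$. Convolution is linear for the outer monodromies. So, with $\gamma$ acting on the unit, $\gamma*\id_h$ and $\id_h*\gamma$ are the left and right monodromies of $h$.
\item[(H3)] On objects that are constructible over $\Lambda$, the completion has no effect. There the monoidal structure is that of the ordinary $!$-convolution, up to shift.
\end{enumerate}

Choose a basis of $X_*(\Tbf)$ and a generator of the tame fundamental group of $\Gm$. They give generators $\gamma_1,\dots,\gamma_r$ of $\Pi$. Let $t_i=\gamma_i^n-1$ act by right monodromy. On the summand indexed by $\chi$, the $t_i$ form a regular sequence in $\RR$ if $\chi^n=1$, and generate the unit ideal otherwise. Moreover,
$$\bigoplus_\chi\RR/(t_1,\dots,t_r)=\Lambda[\Pi/n\Pi].$$
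Hence the Koszul complex of the $t_i$ on $\Delta_w$ is a compact object of $\HH$ whose underlying sheaf is $E_w$. We denote it by $E_w$ as well.

Let $\HHt\subset\HH$ be generated by the $E_w$, and let $\HH'$ be its right orthogonal. The usual \v{C}ech complex $\bigotimes_i(h\to h[t_i^{-1}])$ shows two things:
\begin{itemize}
\item $h\in\HHt$ if and only if $h[t_i^{-1}]=0$ for all $i$;
\item $\HH'$ is generated by the objects $\Delta_w[t_i^{-1}]$.
\end{itemize}

\begin{lem}\label{lemTorsion}
\begin{enumerate}
\item The subcategories $\HHt$ and $\HH'$ are two-sided ideals, stable under $\Fr_*$.
\item Forgetting the $\RR$-structure on compact objects induces an equivalence $\HHt\simeq\MM$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (H2), both $\Delta_w*E_1$ and $E_1*\Delta_w$ are shifts of $E_w$, since $w$ preserves the ideal $(t_1,\dots,t_r)$. So $\HHt$ is generated by $\HH*E_1$, and also by $E_1*\HH$. Up to shift, $E_1$ is a Koszul complex on the unit, so it is dualizable and self-dual. Thus $\HH'=\ker(-*E_1)=\ker(E_1*-)$. It follows that both subcategories are two-sided ideals. The equivalence $\Fr_*$ permutes the $E_w$.

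(2) The generators $E_w$ correspond, so it suffices to prove full faithfulness. By (H1) and $\Hom(E_w,h)=\Hom(E,i_w^!h)$, we may work on one stratum, where both categories are generated by $E$. Over $\RR$, the Koszul resolution shows that $\mathrm{Ext}^*(E,E)$ is the exterior algebra over $\Lambda[\Pi/n\Pi]$ on $\mathrm{Ext}^1$, which is free of rank $r$. The same holds on $\Tbf$, by the K\"unneth formula. The functor is bijective in degrees $0$ and $1$, where both sides classify maps and extensions of continuous $\Pi$-modules. Hence it is bijective in all degrees.
\end{proof}

In particular $\HH/\HH'$ is monoidal, and $\HHt\to\HH/\HH'$ is an equivalence compatible with the products. We regard $\HHt$ as a unital monoidal category in this way.

\section{Categorical traces}

\subsection{Statement}

Let $\Cc$ be a monoidal category with an automorphism $\Fr_*$. Write $\Cc_\Fr$ for the regular bimodule with its right action twisted by $\Fr_*$, and put
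$$\Tr(\Fr_*,\Cc)=\Cc\otimes_{\Cc\otimes\Cc^\rev}\Cc_\Fr,\qquad \Zc_{\Fr_*}(\Cc)=\Fun^L_{\Cc\otimes\Cc^\rev}(\Cc,\Cc_\Fr).$$
The trace functor is $\tr(h)=1\otimes h$, and the forgetful functor of the center is $\varphi\mapsto\varphi(1)$. The horocycle functor of \cite{Ete} is $\ch_\Fr=\rf_!\qf^*$, applied to free monodromic sheaves.

\begin{thm}\label{thmMain}
There are equivalences $\Tr(\Fr_*,\HH)\simeq\DDic(\Lc,\Lambda)\simeq\Zc_{\Fr_*}(\HH)$. The first identifies $\tr$ with $\ch_\Fr$. The second identifies the forgetful functor with $\hc\colon\DDic(\Lc,\Lambda)\to\MM\subset\HH$.
\end{thm}

\subsection{A formal lemma}

\begin{lem}\label{lemFormal}
Let $\Kc$ be a category enriched in $\PrL$, let $g\colon y\to x$ be left adjoint to $f\colon x\to y$, and put $A=\Kc(y,y)$. Assume that $gA$ generates $\Kc(y,x)$ and that $Af$ generates $\Kc(x,y)$. Let $z$ be an object, put $M=\Kc(z,y)$, and let $\Cc\subset\Kc(z,x)$ be generated by $gM$. Then composition induces equivalences
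$$\Kc(y,x)\otimes_AM\ \xrightarrow{\ \Phi\ }\ \Cc\ \xrightarrow{\ \Psi\ }\ \Fun^L_A(\Kc(x,y),M),$$
given by $\Phi(u\otimes h)=uh$ and $\Psi(b)=(v\mapsto vb)$.
\end{lem}

\begin{proof}
The functors $g\circ-\colon A\rightleftarrows\Kc(y,x)\colon f\circ-$ form an adjunction of right $A$-modules. Apply $-\otimes_AM$. We find that $h\mapsto g\otimes h$ has right adjoint $c\mapsto f\Phi(c)$, with unit $h\to fgh$. Hence $\Phi$ induces isomorphisms
$$\Hom(g\otimes h,c)=\Hom(h,f\Phi(c))=\Hom(gh,\Phi(c)).$$
The objects $g\otimes h$ generate the source and $\Phi$ is continuous. So $\Phi$ is fully faithful, with image $\Cc$.

Likewise, $-\circ f\colon A\rightleftarrows\Kc(x,y)\colon-\circ g$ is an adjunction of left $A$-modules. Apply $\Fun^L_A(-,M)$. We find that $\varphi\mapsto\varphi(f)$ has left adjoint $h\mapsto\Psi(gh)$. Hence $\Psi$ induces isomorphisms
$$\Hom(gh,b)=\Hom(h,fb)=\Hom(\Psi(gh),\Psi(b)),$$
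so it is fully faithful on $\Cc$. Evaluation at $f$ is conservative, because $Af$ generates $\Kc(x,y)$. Therefore the objects $\Psi(gh)$ generate the target.
\end{proof}

\subsection{The horocycle adjunction}

Let $\Kc$ be the category of kernels over $S=\pt/(\Gbf\times\Gbf)$, recalled in Appendix \ref{secKernels}. Consider the objects
$$x=\pt/\{(a,a)\},\qquad y_0=\pt/(\Ubf\times\Ubf),\qquad z=\pt/\{(\Fr(a),a)\},$$
where $a$ runs over $\Gbf$. The stack $y_0$ is a $\Tbf\times\Tbf$-torsor over $\pt/(\Bbf\times\Bbf)$. So Lemma \ref{lemProjector} provides an idempotent $\mathbf{e}\to\id_{y_0}$. We adjoin to $\Kc$ its image $y$. Thus $\Kc(c,y)=\DD(c\times_Sy_0)_\mon$, and $\id_y=\mathbf{e}$.

The diagonal copy of $\Ubf$ gives maps over $S$
$$x\xleftarrow{\ \rf\ }\pt/\Ubf\xrightarrow{\ \qf\ }y_0,$$
whose base change to $z$ is \eqref{eqHoro}. Put
$$f=\mathbf{e}\,\qf_+\rf^+\colon x\to y,\qquad g=\rf_+\qf^+\mathbf{e}[-d]\colon y\to x.$$

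\begin{lem}\label{lemAdjunction}
The $1$-morphism $g$ is left adjoint to $f$.
\end{lem}

\begin{proof}
The map $\qf$ is smooth of relative dimension $N$. The map $\rf$ factors as the $\Tbf$-torsor $\pi\colon\pt/\Ubf\to\pt/\Bbf$ followed by the proper map $\beta\colon\pt/\Bbf\to x$. The counits for $\mathbf{e}$ and $\qf$, the map \eqref{eqTop} and the counit for $\beta$ give a $2$-morphism
$$gf\to\rf_+\qf^+\qf_+\rf^+[-d]\to\beta_+\pi_+\pi^+\beta^+[-r]\to\beta_+\beta^+\to\id_x.$$
Let $K\in\Kc(c,y)$ and $b\in\Kc(c,x)$. The map $\qf$ is equivariant for the diagonal $\Tbf\to\Tbf\times\Tbf$, so $\qf^!K$ is monodromic. By Lemma \ref{lemTorsor}, the $2$-morphism above induces isomorphisms
\begin{align*}
\Hom(K,fb)&=\Hom(K,\qf_*\pi^!\beta^!b)=\Hom(\qf^!K[-2N],\pi^!\beta^!b)\\
&=\Hom(\pi_*\qf^!K[-d],\beta^!b)=\Hom(gK,b).
\end{align*}
This holds for all $c$, so the $2$-morphism is the counit of an adjunction.
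\end{proof}

\subsection{Computation for the monodromic category}\label{secComputation}

\begin{thm}\label{thmMonodromic}
There are equivalences $\Tr(\Fr_*,\MM)\simeq\DDic(\Lc,\Lambda)\simeq\Zc_{\Fr_*}(\MM)$, under which $\tr$ is $\ch$ and the forgetful functor is $\hc$.
\end{thm}

\begin{proof}
For subgroups $H,H'\subset\Gbf\times\Gbf$ we have $\Kc(\pt/H,\pt/H')=\DD(H'\backslash(\Gbf\times\Gbf)/H)$, and composition is convolution. Lemma \ref{lemKunneth} and inversion in the second factor give
$$A=\Kc(y,y)=\MM\otimes\MM^\rev.$$
The maps sending $(a,b)$ to $ab^{-1}$, to $b^{-1}a$ and to $a\Fr(b)^{-1}$ identify the relevant coset spaces with $\Gbf$. They give, respectively,
$$\Kc(x,y)=\MM,\qquad\Kc(y,x)=\MM,\qquad\Kc(z,y)=\MM_\Fr.$$
Here the first two are the regular left and right $A$-modules. These identifications come from isomorphisms of $\Gbf\times\Gbf$-spaces, so they already hold for the algebras and modules in correspondences. Also $\Kc(z,x)=\DD(\Lc)$.

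Under these identifications $f$ is the unit $e$ of $\MM$, and $g$ is $e[-d]$. So Lemma \ref{lemFormal} applies, and gives
$$\Tr(\Fr_*,\MM)\simeq\Cc\simeq\Zc_{\Fr_*}(\MM).$$
The first equivalence sends $\tr(h)=g[d]\otimes h$ to $\ch(h)$. The second sends $b$ to a central object with underlying sheaf $fb=e*\hc(b)*e$, which is $\hc(b)$ by Lemma \ref{lemHoro}. Finally, $\Cc=\DDic(\Lc,\Lambda)$ by Corollary \ref{corGeneration}.
\end{proof}

\subsection{Computation for the free monodromic category}

\begin{lem}\label{lemTorsionTrace}
The quotient $\HH\to\HH/\HH'=\HHt$ and the inclusion $\HHt\subset\HH$ induce equivalences
$$\Tr(\Fr_*,\HH)\simeq\Tr(\Fr_*,\HHt),\qquad\Zc_{\Fr_*}(\HHt)\simeq\Zc_{\Fr_*}(\HH).$$
\end{lem}

\begin{proof}
Since $\HHt$ is a monoidal quotient of $\HH$, we have $\HHt\otimes_\HH\HHt=\HHt$. So the trace and the center with coefficients in the bimodule $(\HHt)_\Fr$ may be computed over either algebra. It therefore suffices to show that $\tr$ kills $\HH'$, and that every bimodule functor $\varphi\colon\HH\to\HH_\Fr$ takes values in $\HHt$.

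The isomorphism $\tr(a*h)\simeq\tr(h*\Fr_*a)$ is natural in $a$. Take for $a$ the unit, with its automorphism $\gamma\in\Pi$. By (H2), the left monodromy of $\gamma$ and the right monodromy of $\Fr\gamma$ act in the same way on $\tr(h)$. For $h=\Delta_w$, this says that the right monodromy of $(w^{-1}-\Fr)\Pi$ acts trivially. By \eqref{eqn} this subgroup contains $n\Pi$. So each $t_i$ acts by zero on $\tr(\Delta_w)$, and
$$\tr(\Delta_w[t_i^{-1}])=\tr(\Delta_w)[t_i^{-1}]=0.$$
Thus $\tr$ kills $\HH'$.

Let $h=\varphi(1)$. The isomorphism $a*h\simeq h*\Fr_*a$ is natural in $a$. The same argument shows that each $t_i$ acts by zero on $i_w^*h$, for all $w$. Hence $h[t_i^{-1}]=0$ and $h\in\HHt$. Since $\HHt$ is an ideal, it contains every $\varphi(a)=a*h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Lemma \ref{lemTorsion}, (H3) and Lemma \ref{lemConventions}, a shift of the forgetful functor is a monoidal equivalence $\HHt\simeq\MM$ commuting with $\Fr_*$. Lemma \ref{lemTorsionTrace} and Theorem \ref{thmMonodromic} now give both equivalences. They also identify the forgetful functor of the center with a shift of $\hc$.

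The trace functor kills $\HH'$ and is a shift of $\ch$ on $\HHt$. The functor $\ch_\Fr$ has the same two properties. Indeed, on $\HHt$ it is a shift of $\ch$, by Lemma \ref{lemTorsor} and the properness of $\Gbf/\Bbf$. It also factors through $!$-pushforward along $\Yc\to\Yc/\Ad_\Fr\Tbf$. On $\Delta_w$ this pushforward takes coinvariants under $(w^{-1}-\Fr)\Pi\supset n\Pi$, so it kills $\Delta_w[t_i^{-1}]$. Both functors thus factor through $\HH/\HH'=\HHt$, where they agree up to a shift. We absorb the shifts into the two equivalences.
\end{proof}

\appendix

\section{Recollections on kernels and convolution}

\subsection{The category of kernels}\label{secKernels}

The operations $f^*$, $f_!$ and $\boxtimes$ on $\DDc$ form a lax monoidal functor on correspondences \cite{LZ}. Verdier duality and ind-completion give such a functor for $f^!$, $f_*$ and $\boxtimes$ on $\DD$. Stacks representable over a fixed stack $S$ are then the objects of a category $\Kc$ enriched in $\PrL$, with
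$$\Kc(a,b)=\DD(a\times_Sb),\qquad vu=\pr_{13*}(\pr_{12}^!u\otimes^!\pr_{23}^!v);$$
see \cite[Section 4]{HM} or \cite[Lecture V]{Sch}. For $S=\pt/\Gbf$, the monoidal category $\Kc(\pt/\Ubf,\pt/\Ubf)$ is $\DD(\Yc)$. We use three formal facts.

\begin{enumerate}
\item A $2$-morphism $gf\to\id_x$ is the counit of an adjunction if it induces isomorphisms $\Hom(K,fb)\to\Hom(gK,b)$ for all $c$, all $K\in\Kc(c,y)$ and all $b\in\Kc(c,x)$. This is the Yoneda lemma: the unit is obtained from $c=y$, $K=\id_y$ and $b=g$.

\item The graph of a map $\phi\colon a\to b$ over $S$ gives kernels $\phi_+\in\Kc(a,b)$ and $\phi^+\in\Kc(b,a)$. Postcomposition with them is $\phi_*$ and $\phi^!$. The kernels $\phi_+\phi^+$ and $\id_b$ are the pushforwards of $\phi_*\omega_a$ and $\omega_b$ along the diagonal of $b$. So a map between these two complexes defines a $2$-morphism. For $\phi$ proper, the trace map exhibits $\phi_+$ as left adjoint to $\phi^+$. For $\phi$ smooth of relative dimension $s$, the map $\omega_b\to\phi_*\phi^*\omega_b$ exhibits $\phi^+[-2s]$ as left adjoint to $\phi_+$.

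\item Suppose that $\mathbf{e}\to\id_{y_0}$ becomes invertible after composing with $\mathbf{e}$ on either side. Then one may adjoin an object $y$ whose morphism categories are the full subcategories of those of $y_0$ fixed by $\mathbf{e}$. Its identity is $\mathbf{e}$. No further coherence data are needed, because quasi-units extend uniquely to units \cite[Section 5.4.3]{Lur}. For the same reason, a non-unital monoidal equivalence between monoidal categories is unital.
\end{enumerate}

\subsection{The two convolutions}

We have used $*$-pushforward, whereas $\HH$ is defined with $!$-pushforward. The following lemma matches the two conventions, associativity data included. Let $\MM^\omega\subset\MM$ be the subcategory of constructible objects.

\begin{lem}\label{lemConventions}
The two non-unital monoidal structures on $\MM^\omega$, given by $*$ and by the $!$-convolution, are equivalent compatibly with $\Fr_*$. The underlying functor of the equivalence is a shift.
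\end{lem}

\begin{proof}
The map $\pr$ is smooth, and $m$ is a $\Tbf$-torsor followed by a proper map. By Lemma \ref{lemTorsor}, the two products agree up to a shift as bifunctors. By construction, $\mathbb{D}^-=\inv^*\mathbb{D}$ is a monoidal equivalence from $\MM^\omega$ with the $!$-convolution to $(\MM^\omega,*)^{\op,\rev}$, and it commutes with $\Fr_*$.

In the notation of Section \ref{secComputation}, the multiplication $\MM\otimes\MM\to\MM$ is $-\circ f$. By Lemma \ref{lemAdjunction}, it has a continuous bilinear right adjoint. For $K\in\MM^\omega$, the functor $K\otimes-\colon\MM\to\MM\otimes\MM$ has a continuous right adjoint, linear for the right action of $\MM$. Hence so does $K*-$, which means that $K$ has a dual $K^\vee$. For $K'\in\MM^\omega$ we have
$$\Hom(K',K^\vee)=\Hom(K*K',e)=\Hom(K*K',\delta).$$
Replace $*$ by the $!$-convolution and apply base change at $1\in\Yc$. Up to a fixed shift, the last term becomes
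$$\Hom(\inv^*K\otimes K',\omega_\Yc)=\Hom(K',\mathbb{D}^-K).$$
So $K\mapsto K^\vee$ is a shift of $\mathbb{D}^-$, and in particular an equivalence. Passing to duals is a monoidal functor $(\MM^\omega,*)\to(\MM^\omega,*)^{\op,\rev}$, and it commutes with monoidal automorphisms. Composing it with the inverse of $\mathbb{D}^-$ proves the lemma.
\end{proof}

\begin{thebibliography}{SGA5}

\bibitem[BBM]{BBM} R.~Bezrukavnikov, A.~Braverman and I.~Mirkovi\'c, \emph{Some results about geometric Whittaker model}, Adv. Math. 186 (2004).

\bibitem[BGO]{BGO} D.~Ben-Zvi, S.~Gunningham and H.~Orem, \emph{Highest weights for categorical representations}, Int. Math. Res. Not. (2020).

\bibitem[BN]{BN} D.~Ben-Zvi and D.~Nadler, \emph{The character theory of a complex group}, arXiv:0904.1247.

\bibitem[BR]{BR} C.~Bonnaf\'e and R.~Rouquier, \emph{Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig}, Publ. Math. IH\'ES 97 (2003).

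\bibitem[BY]{BY} R.~Bezrukavnikov and Z.~Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory 17 (2013).

\bibitem[Ete]{Ete} A.~Eteve, \emph{Free monodromic Hecke categories and their categorical traces}, arXiv:2412.13323.

\bibitem[GRV]{GRV} D.~Gaitsgory, N.~Rozenblyum and Y.~Varshavsky, \emph{Applications of (higher) categorical trace II: Deligne--Lusztig theory}, arXiv:2603.26957.

\bibitem[HM]{HM} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[Lur]{Lur} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[LZ]{LZ} Y.~Liu and W.~Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948.

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Characteristic varieties of character sheaves}, Invent. Math. 93 (1988).

\bibitem[Sch]{Sch} P.~Scholze, \emph{Six-functor formalisms}, arXiv:2510.26269.

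\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[SGA5]{SGA5} A.~Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$}, Lecture Notes in Math. 589, Springer, 1977.

\bibitem[Zhu]{Zhu} X.~Zhu, \emph{Tame categorical local Langlands correspondence}, arXiv:2504.07482.

\end{thebibliography}

\end{document}
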